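# A short inductive proof of Zhu's theorem on λ-choosability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that every λ-choosable graph is μ-choosable if and only if λ ≤ μ in a natural order on integer partitions. We give a short, self-contained proof by induction on the number of parts of μ. It produces a single graph that is not μ-choosable but is λ-choosable for every λ ≰ μ. This answers questions of Zhu and of Gu and Zhu. A variant of the induction gives such a graph with arbitrarily large girth.

## 1. Introduction

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Throughout, $\lambda=(a_1,\dots,a_q)$ and $\mu=(b_1,\dots,b_p)$ are integer partitions, not necessarily of the same integer.

A list assignment $L$ of a graph is a *$\lambda$-assignment* if there are disjoint sets of colours $C_1,\dots,C_q$, called *groups*, such that $|L(v)\cap C_i|\ge a_i$ for every vertex $v$ and every $i$. The graph is *$\lambda$-choosable* if it can be properly coloured from every $\lambda$-assignment. Zhu [10] requires each list to consist of exactly $a_i$ colours from each $C_i$. This gives the same notion of choosability, because surplus colours can be deleted.

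Write $\lambda\le\mu$ if there is a map $f:[p]\to[q]$ such that

$$
\sum_{j:\,f(j)=i} b_j\ \ge\ a_i\qquad\text{for every } i\in[q]. \tag{1}
$$

This is Zhu's order: the sums in (1) form a partition that is obtained from $\lambda$ by increasing parts and is refined by $\mu$.

**Theorem 1 (Zhu [10]).** *Every $\lambda$-choosable graph is $\mu$-choosable if and only if $\lambda\le\mu$.*

### Previous proofs

The substance of the theorem is the "only if" direction. I know of two proofs.

The simpler is Zhu's original elementary proof [10]. It takes the join of graphs $G_1,\dots,G_q$, where $G_i$ consists of many copies of $K_{a_i}$. A lemma on joins shows that this graph is $\lambda$-choosable. The lists range over all ways of choosing $b_j$ colours from a group of $2b_j-1$ colours, for every $j$. Given a colouring, $G_i$ is said to *occupy* a group if it uses a majority of that group's colours. One claim shows that no group is occupied twice. A second shows that the parts $b_j$ corresponding to the groups occupied by $G_i$ sum to at least $a_i$. The relation $\lambda\le\mu$ is then assembled from the occupied groups.

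Gu and Zhu [5] proved that the separating graph can have arbitrarily large girth. Their proof keeps the occupation argument and adds two probabilistic constructions.

### What is new

We prove the following stronger statement, whose form suits induction.

**Theorem 2.** *For every $\mu$ there is a graph $G_\mu$ that is not $\mu$-choosable but is $\lambda$-choosable for every $\lambda\not\le\mu$.*

The proof needs no auxiliary lemma and no outside result. It dispenses with the join lemma, the product family of lists, the notion of occupation and both claims about it. In their place is one inductive step, which removes one part of $\mu$. The graph fails to be $\mu$-choosable by construction, so we never have to recover the map $f$ from an arbitrary colouring of the whole graph. The price is that our graphs are typically larger than Zhu's.

The earlier graphs are built for one given $\lambda$. Zhu [10, Section 6] and Gu and Zhu [5, Question 1] asked whether one graph can serve several $\lambda$ at once, and Gu and Zhu asked further whether it can have large girth. To my knowledge these questions were open. Section 3 answers them affirmatively. That section is not needed for Theorem 1.

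The construction iterates the classical proof that $K_{b,b^b}$ is not $b$-choosable (see [4]). Attaching one obstruction for each colouring of a small set of vertices is a standard device, used for example by Voigt [9].

## 2. The proof

For the sake of the induction, we allow parts of $\lambda$ to be zero and we allow $\mu$ to be empty. The definitions are unchanged, and always $q\ge1$. Note that $\lambda\not\le\mu$ forces some $a_i$ to be positive. Let $\mu^j$ denote $\mu$ with its $j$th part removed.

**Proof of Theorem 2.** We use induction on $p$. For $p=0$, take a single vertex: it cannot be coloured from the empty list, and it can be coloured from any other list. Now let $p\ge1$, and fix disjoint infinite groups $C_1,\dots,C_p$.

*Construction.* Start with an independent set $I$ of $b_1+\dots+b_p$ vertices. Give them pairwise disjoint lists, each consisting of $b_j$ colours from $C_j$ for every $j$. For each colouring $\varphi$ of $I$ from these lists, do the following.

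> By the pigeonhole principle, there are an index $j$ and a set $X\subseteq I$ of $b_j$ vertices that $\varphi$ colours from $C_j$. Take a new copy $H$ of $G_{\mu^j}$, with an uncolourable $\mu^j$-assignment whose colours are named so that its groups are the $C_h$ with $h\ne j$. Join every vertex of $H$ to every vertex of $X$, and add the $b_j$ distinct colours of $\varphi(X)$ to every list in $H$.

Call the resulting graph $G_\mu$. Its lists form a $\mu$-assignment. No $\varphi$ extends to its own copy $H$, because all the added colours are already used on $X$. So $G_\mu$ is not $\mu$-choosable.

*Colouring.* Let $\lambda\not\le\mu$, and take any $\lambda$-assignment of $G_\mu$. Choose $i$ with $a_i>0$, and colour all of $I$ from the $i$th group of this assignment. In an attached copy $H$ of $G_{\mu^j}$, each vertex loses at most $b_j$ colours, all from that group. The remaining lists on $H$ therefore form a $\lambda^-$-assignment, where $\lambda^-$ is $\lambda$ with $a_i$ replaced by $\max(a_i-b_j,0)$.

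We have $\lambda^-\not\le\mu^j$, since otherwise extending the map in (1) by $f(j)=i$ would give $\lambda\le\mu$. By induction, $H$ can be coloured from its remaining lists. There are no edges between different copies, so $G_\mu$ is $\lambda$-choosable. ∎

**Proof of Theorem 1.** Suppose $f$ satisfies (1). A $\mu$-assignment with groups $C_j$ is then a $\lambda$-assignment with groups $\bigcup_{f(j)=i}C_j$. Hence every $\lambda$-choosable graph is $\mu$-choosable. If instead $\lambda\not\le\mu$, then $G_\mu$ is $\lambda$-choosable and not $\mu$-choosable. ∎

**Example.** For $\mu=(b)$, the construction gives $K_{b,b^b}$. For $\mu=(1,3)$, the set $I$ has four vertices. Each attached graph is either a $K_{3,27}$ joined to one of them or a $K_2$ joined to three of them. Given a $(2,2)$-assignment, colour $I$ from the first group. Each $K_{3,27}$ can then be coloured using one group on each side, and each $K_2$ can be coloured from the second group.

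## 3. Large girth and the questions of Gu and Zhu

The colouring step used only three facts: $I$ is independent, there are no edges between different copies, and each vertex in a copy of $G_{\mu^j}$ has at most $b_j$ neighbours in $I$. We may therefore spread those neighbours out to avoid short cycles. We do so as in the hypergraph version of Descartes' construction (see [6]).

**Theorem 3.** *For every $g$, the graph $G_\mu$ in Theorem 2 can be chosen to have girth at least $g$.*

We use one classical result, due to Erdős and Hajnal [3] and proved constructively by Lovász [8].

> For all positive integers $r,m,g$ with $r\ge2$, there is a finite $r$-uniform hypergraph such that every $m$-colouring of its vertices has a monochromatic edge, and its vertex–edge incidence graph has girth at least $g$.

**Proof of Theorem 3.** Use induction on $p$, with the same base case and the same groups $C_1,\dots,C_p$ as before. Put $m=b_1+\dots+b_p$, and fix a map $s\mapsto j(s)$ from $[m]$ to $[p]$ that takes each value $j$ exactly $b_j$ times.

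For $s\in[m]$, let $H_s$ be the graph of girth at least $g$ given by induction for $\mu^{j(s)}$. Let $L_s$ be an uncolourable $\mu^{j(s)}$-assignment of $H_s$ with groups $C_h$, $h\ne j(s)$. Take a hypergraph as above with

$$
r=1+\sum_{s=1}^m b_{j(s)}\,|V(H_s)|.
$$

Its vertex set is our independent set $I$. Give each $x\in I$ the list $\{c(x,1),\dots,c(x,m)\}$, where $c(x,s)\in C_{j(s)}$ and all the colours $c(x,s)$ are distinct.

For each hyperedge $e$, add new copies $H_{e,1},\dots,H_{e,m}$ of $H_1,\dots,H_m$. For each vertex $v$ of $H_{e,s}$, choose a set $X_v\subseteq e$ of size $b_{j(s)}$, so that all the sets chosen for the same $e$ are pairwise disjoint. The value of $r$ allows this. Join $v$ to $X_v$, and give $v$ the list

$$
L_s(v)\cup\{c(x,s):x\in X_v\}.
$$

This defines a graph $G$ and a $\mu$-assignment of it.

Suppose $G$ is properly coloured from these lists. Label each $x\in I$ with the index $s$ for which $x$ receives $c(x,s)$. On some hyperedge $e$, all vertices have the same label $s$. Then $H_{e,s}$ is properly coloured from $L_s$, a contradiction. So $G$ is not $\mu$-choosable.

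Each vertex of $H_{e,s}$ has $b_{j(s)}$ neighbours in $I$. The colouring step of Section 2 therefore applies unchanged, and $G$ is $\lambda$-choosable for every $\lambda\not\le\mu$.

It remains to check the girth. A cycle that avoids $I$ lies in one copy, so it has length at least $g$. Now consider a cycle that meets $I$. For each $e$, discard the edges inside $H_{e,1},\dots,H_{e,m}$ and identify all their vertices to a single vertex $e$. Since the sets $X_v$ chosen for $e$ are disjoint, the remaining edges of $G$ become distinct edges of the incidence graph. The cycle becomes a closed trail of positive length in that graph. Such a trail has at least $g$ edges, and hence so does the cycle. ∎

We now return to ordinary partitions, which are nonempty and have positive parts.

**Corollary 4.** *Let $A$ and $B$ be sets of partitions, and let $g$ be a positive integer. The following are equivalent.*

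1. *Some graph of girth at least $g$ is $\lambda$-choosable for every $\lambda\in A$ and $\mu$-choosable for no $\mu\in B$.*
2. *The set $B$ is finite, and $\lambda\not\le\mu$ for all $\lambda\in A$ and $\mu\in B$.*

**Proof.** By greedy colouring, an $n$-vertex graph is $\mu$-choosable whenever the parts of $\mu$ sum to at least $n$. Together with Theorem 1, this shows that the first statement implies the second. Conversely, take the disjoint union of the graphs $G_\mu$, $\mu\in B$, from Theorem 3. If $B$ is empty, take a single vertex. ∎

The case $|B|=1$ answers Question 1 of Gu and Zhu [5] and its large-girth version. The case $|A|=1$ recovers their theorems.

Zhu's question [10, Section 6] is the case in which $A$ and $B$ are disjoint and $A\cup B$ is an antichain. Here finiteness is automatic. Indeed, if an antichain contains a partition $\lambda$ of $k$, then all its other members have fewer than $k$ parts, since $\lambda\le\mu$ whenever $\mu$ has at least $k$ parts. By Dickson's lemma [2], every infinite subset of $\mathbb N^p$ contains two coordinatewise comparable vectors. So the antichain has only finitely many members with any given number of parts.

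For further work on $\lambda$-choosability, see [1, 7, 11].
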